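\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\bxb}{\bar{\boldsymbol{x}}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\bub}{\bar{\boldsymbol{u}}}
\newcommand{\cb}{\boldsymbol{c}}
\newcommand{\Xb}{\boldsymbol{X}}
\newcommand{\Yb}{\boldsymbol{Y}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
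\newtheorem{definition}{Definition}

\begin{document}
\title{Constructive Expurgation for Source Coding with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best general error exponents for source coding with side information come from existence proofs, and the expurgated codes in those proofs are tables of exponential size. We give deterministic constructions that attain these exponents for every finite memoryless source, every rate and every memoryless decoding metric. The first encoder runs in polynomial time and attains the random-coding exponent, and hence the reliability function up to the critical rate. The second appends $o(n)$ bits to the first, satisfies the packing property of the Csisz\'ar-K\"orner graph decomposition for every source sequence, and attains the expurgated exponent as well. Any exponent below the Csisz\'ar-K\"orner exponent is achieved with encoding and decoding time $\exp(n^{1-c})$ for some $c>0$, and the exponent itself is achieved in time $\exp(O(n/\log^K n))$ for every fixed $K$. Neither encoder depends on the source distribution or on the metric. The method combines Reed-Solomon syndromes with a colouring that each source sequence computes from its own close competitors.
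\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(\Xb,\Yb)$ consist of $n$ independent pairs with distribution $P_{XY}$ on a finite set $\Xc\times\Yc$. A block code of rate $R$ is a map $\phi$ on $\Xc^n$ that takes at most $e^{nR}$ values, and its level sets are called bins. A decoder $\psi$ estimates $\Xb$ from $\phi(\Xb)$ and the side information $\Yb$, and fails with probability
\begin{equation}
p_e=\PP[\psi(\phi(\Xb),\Yb)\neq\Xb].
\end{equation}
This is the problem of Slepian and Wolf \cite{SW}. A sequence of codes achieves the exponent $E$ if $\liminf_{n}-\frac1n\log p_e\geq E$. We ask whether the best known exponents can be achieved by codes that are written down explicitly and operated without exhaustive search.

Gallager \cite{Gallager} proved that random binning achieves
\begin{equation}
E_{\rm r}(R)=\max_{0\leq\rho\leq1}\rho R-E_0(\rho),\qquad
E_0(\rho)=\log\sum_{y}\Big(\sum_{x}P_{XY}(x,y)^{\frac1{1+\rho}}\Big)^{1+\rho}.
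\end{equation}
The corresponding converse is the sphere-packing exponent $E_{\rm sp}(R)=\sup_{\rho\geq0}\rho R-E_0(\rho)$. In the primal domain \cite{CK80},
\begin{align}
E_{\rm r}(R)&=\min_{P_{\tilde X\tilde Y}}D(P_{\tilde X\tilde Y}\|P_{XY})+|R-H(\tilde X|\tilde Y)|^+,\label{eq:Er}\\
E_{\rm sp}(R)&=\min_{P_{\tilde X\tilde Y}:\,H(\tilde X|\tilde Y)\geq R}D(P_{\tilde X\tilde Y}\|P_{XY}).\label{eq:Esp}
\end{align}
The two agree from $H(X|Y)$ up to a critical rate $R_{\rm cr}$, so they give the reliability function on that range.

\subsection{Expurgated exponent and mismatched decoding}

At high rates random binning can be improved. We state the improved exponent for a decoder that picks the sequence in the received bin with the largest metric $q(\xb,\yb)=\prod_iq(x_i,y_i)$. We assume that $q\geq0$ and that $q(x,y)>0$ whenever $P_{XY}(x,y)>0$, and we count ties as errors. For $s\geq0$ and $a:\Xc\to\mathbb{R}$, put
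\begin{align}
g(x,\bar x,y)&=e^{a(\bar x)-a(x)}\Big(\frac{q(\bar x,y)}{q(x,y)}\Big)^s,\\
E_{\rm s}(\rho,s,a)&=\log\sum_{x,y}P_{XY}(x,y)\Big(\sum_{\bar x}g(x,\bar x,y)\Big)^{\rho},\\
E_{\rm x}(\rho,s,a)&=\log\sum_{x}\Big(\sum_{\bar x}\Big(\sum_yP_{XY}(x,y)g(x,\bar x,y)\Big)^{\frac1\rho}\Big)^{\rho},
\end{align}
where terms with $P_{XY}(x,y)=0$ are omitted and $0^0=1$. The random-coding and expurgated exponents for the metric $q$ are
\begin{align}
E_{q,\rm r}(R)&=\sup_{0\leq\rho\leq1,\,s\geq0,\,a}\rho R-E_{\rm s}(\rho,s,a),\\
E_{q,\rm ex}(R)&=\sup_{\rho\geq1,\,s\geq0,\,a}\rho R-E_{\rm x}(\rho,s,a),
\end{align}
and we write
\begin{equation}
E_q(R)=\max\{E_{q,\rm r}(R),E_{q,\rm ex}(R)\}.\label{eq:Eq}
\end{equation}
For $q=P_{X|Y}$ one has $E_{q,\rm r}=E_{\rm r}$. These dual-domain expressions are due to Dabirnia, Joudeh and Guill\'en i F\`abregas \cite[Thm.~2]{DJG}, who also showed that $E_q$ is the exponent of Csisz\'ar and K\"orner \cite{CK81}.

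The known proofs of \eqref{eq:Eq} are not constructive. Csisz\'ar and K\"orner decompose a graph on an entire type class. Ahlswede and Dueck \cite{AD} cover the type class by permuted copies of a good channel code. In \cite{DJG}, one repeatedly draws a random code and sets aside the sequences whose error probability is too large. In each case the encoder is a table of exponential size, and the decoder searches a bin of exponential size.

\subsection{Constructive codes}

Concatenation \cite{Forney,BZ} gives codes of polynomial complexity with a positive exponent. Explicit versions are due to Delsarte and Piret \cite{DP} for channels and to Uyematsu \cite{Uyematsu} for the Slepian-Wolf problem. The exponents guaranteed by concatenation are in general smaller than the random-coding exponent. Csisz\'ar \cite{Csiszar} showed that linear encoders achieve $E_{\rm r}$, but his matrix is chosen at random and decoding is exhaustive. Moreover, linear encoders can be strictly worse than nonlinear ones at high rates \cite{Chen}.

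On the algorithmic side, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} recently list decoded Reed-Solomon codes over prime fields up to capacity, by interpolating with derivatives that the decoder does not observe. An exposition is given in \cite{HKS}, and Jeronimo \cite{Jeronimo} treats a bounded number of candidates per coordinate. Silas \cite{Silas} list decodes random binary low-density parity-check codes up to capacity in time $2^{O(n/\sqrt{\log n})}$. These results concern agreement counts and Hamming distance. We are not aware of an earlier construction that achieves \eqref{eq:Eq} for general sources in subexponential time.

\subsection{Contribution}

\begin{itemize}
\item In Section \ref{sec:main} we state two theorems. Theorem \ref{th:binning} gives a deterministic polynomial-time encoder that achieves the random-coding exponent at all rates. Theorem \ref{th:expurgation}, the main result, gives a deterministic encoder and decoder that achieve the full exponent \eqref{eq:Eq} in subexponential time.

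\item In Section \ref{sec:method} we describe the construction. Short segments of the source sequence receive nonlinear labels, and the encoder sends a Reed-Solomon syndrome of the labels. Every sequence then has subexponentially many close competitors in its bin. The encoder lists them and separates itself from all of them with $o(n)$ further bits.

\item Sections \ref{sec:proof1}--\ref{sec:proof3} contain the proofs. The main technical step is a form of the interpolation of \cite{BCPZZ} that accepts an arbitrary distribution on each coordinate. With $d$ derivatives, each syndrome symbol resolves about $\log d$ nats of self-information.
\end{itemize}
We do not obtain polynomial-time decoding, and the expurgating encoder is not polynomial-time either.

\subsection{Notation}

Logarithms are natural unless a base is shown. We assume $|\Xc|\geq2$ and set
\begin{equation}
\eps_n=\frac{\log\log n}{\log n}.
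\end{equation}
The composition of a string $\ub$ is its vector of letter counts, and $\Tc(\ub)$ is the set of strings with that composition. The set of strings having the same joint type with $\zb$ as $\ub$ has is $\Tc(\ub|\zb)$. For a joint type $V$ on $\Xc\times\Xc$, $\Tc_V$ is the set of pairs of type $V$, and $\Tc_V(\xb)=\{\bxb:(\xb,\bxb)\in\Tc_V\}$. We call $V$ diagonal if its pairs consist of two equal strings. Empirical conditional entropy is written $\hat H(\xb|\yb)$, so that $|\Tc(\xb|\yb)|\leq e^{n\hat H(\xb|\yb)}$.

Constants in $O(\cdot)$ depend only on the alphabets and on $R$. In statements about running time, $R$ is rational, and comparing two metric values counts as one step. For rational $q$, such a comparison takes polynomial time.

\section{Main Results}
\label{sec:main}

Our codes are described by a combinatorial property that involves neither the source nor the decoder. For a code $\phi$, let
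\begin{equation}
\nu(\xb,V)=\big|\{\bxb\in\Tc_V(\xb):\bxb\neq\xb,\ \phi(\bxb)=\phi(\xb)\}\big|.
\end{equation}

\begin{definition}
Let $\phi$ be a code in which the sequences of each bin have a common type. It is \emph{$R'$-balanced on average} if, for every joint type $V$,
\begin{equation}
\sum_{\xb}\nu(\xb,V)\leq e^{-nR'}|\Tc_V|.\label{eq:avg}
\end{equation}
It is \emph{$R'$-balanced} if, for every $\xb$ and every $V$,
\begin{equation}
\nu(\xb,V)\leq e^{-nR'}|\Tc_V(\xb)|.\label{eq:bal}
\end{equation}
\end{definition}

Condition \eqref{eq:avg} is what random binning provides in expectation. Condition \eqref{eq:bal}, which implies it, is the packing property behind \cite{CK81}. Since $\nu$ is an integer, \eqref{eq:bal} forbids every collision whose shell $\Tc_V(\xb)$ has fewer than $e^{nR'}$ elements. The next proposition converts these properties into the bounds of \cite{DJG}. Its proof, in Section \ref{sec:proof3}, uses standard arguments.

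\begin{proposition}
\label{pr:bounds}
Let $C_n=(n+1)^{|\Xc|^2|\Yc|}$, $s\geq0$ and $a:\Xc\to\mathbb{R}$.
\begin{enumerate}
\item If $\phi$ is $R'$-balanced on average, maximum metric decoding satisfies
\begin{equation}
p_e\leq C_ne^{-n(\rho R'-E_{\rm s}(\rho,s,a))},\qquad0\leq\rho\leq1.\label{eq:b1}
\end{equation}
The decoder that minimizes $\hat H(\xb|\yb)$ over the bin satisfies $p_e\leq C_ne^{-nE_{\rm r}(R')}$.
\item If $\phi$ is $R'$-balanced, maximum metric decoding also satisfies
\begin{equation}
p_e\leq e^{-n(\rho R'-E_{\rm x}(\rho,s,a))},\qquad\rho\geq1.\label{eq:b2}
\end{equation}
\item The probability $\PP[\hat H(\Xb|\Yb)>R']$ is at most the right side of \eqref{eq:b1}, and at most $C_n$ times the right side of \eqref{eq:b2}.
\end{enumerate}
\end{proposition}

\subsection{Explicit Binning}

\begin{theorem}
\label{th:binning}
Fix $\Xc$ and $R>0$. For all large $n$ there is a code $\phi_n$ of rate $R$ that is $(R-O(\eps_n))$-balanced on average, and a deterministic algorithm computes $\phi_n(\xb)$ from $\xb$ in time polynomial in $n$. For every $P_{XY}$ and every metric $q$, these codes achieve $E_{q,\rm r}(R)$ under maximum metric decoding. They achieve $E_{\rm r}(R)$ under minimum entropy decoding.
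\end{theorem}

\begin{proof}
The code is defined in Section \ref{sub:syndrome}, and \eqref{eq:avg} is proved in Section \ref{sec:proof1}. The exponents then follow from Proposition \ref{pr:bounds}.
\end{proof}

In particular, a single explicit encoder attains the reliability function of every source for which $H(X|Y)<R\leq R_{\rm cr}$.

\subsection{Explicit Expurgation}

\begin{theorem}
\label{th:expurgation}
Fix $\Xc$ and $R>0$. For all large $n$ and every integer $2\leq d\leq n/\log^2n$, there is a code $\phi_{n,d}$ of rate $R$ with the following properties.
\begin{enumerate}
\item A deterministic algorithm computes $\phi_{n,d}(\xb)$ from $\xb$ and $d$ in time $n^{O(d)}$.
\item The code is $R'$-balanced, with
\begin{equation}
R'=R\,\frac{\log d}{\log n}-O(\eps_n).\label{eq:Rprime}
\end{equation}
\item For every metric $q$ there is a deterministic decoder with running time $n^{O(d)}$ such that, if $\log d/\log n\to\gamma\in(0,1]$, the exponent $E_q(\gamma R)$ is achieved for every $P_{XY}$.
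\end{enumerate}
\end{theorem}

\begin{proof}
The encoder and decoder are defined in Sections \ref{sub:list} and \ref{sub:colour}. They are analyzed in Section \ref{sec:proof2}.
\end{proof}

All running times are worst-case and include the construction of the code.

\begin{corollary}
\label{cor:time}
Fix $P_{XY}$, $q$ and $R>0$.
\begin{enumerate}
\item For every fixed $K\geq1$, the exponent $E_q(R)$ is achieved with deterministic encoding and decoding in time $\exp(O(n/\log^Kn))$.
\item For every $E<E_q(R)$ there is $c>0$ such that $E$ is achieved with deterministic encoding and decoding in time $\exp(n^{1-c})$.
\item With $E_{q,\rm r}$ in place of $E_q$, both statements hold with a polynomial-time encoder.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement take $d=\lfloor n/\log^{K+1}n\rfloor$, so that $\gamma=1$. For the second, choose parameters $(\rho,s,a)$ whose objective at rate $R$ exceeds $E$. The objective is affine in the rate, so it still exceeds $E$ at $\gamma R$ for some $\gamma<1$. Take $d=\lfloor n^\gamma\rfloor$ and any $0<c<1-\gamma$. The third statement uses the code $\phi_n$ and is proved at the end of Section \ref{sec:proof2}.
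\end{proof}

\subsection{Special case: minimum distance}

By \eqref{eq:bal}, distinct sequences in a bin of $\phi_{n,d}$ satisfy $\hat H(\bxb|\xb)\geq R'$. When $\gamma=1$, Theorem \ref{th:expurgation} therefore splits the sequences of each type $P$ into at most $e^{nR}$ codes in which every pair has empirical mutual information at most $H(P)-R+o(1)$. For $R<H(P)$, the largest of these codes meets the constant-composition Gilbert-Varshamov bound for all additive distances at once. The theorem finds the part containing a given sequence without constructing the partition.

\section{Expurgation method}
\label{sec:method}

Throughout, $n$ is large and $p$ is the smallest prime above $n$, so $p\leq2n$. Let $L=\lceil\log_2n\rceil^2$. For an alphabet $\Zc$, the number $J_{\Zc}=(L+1)^{|\Xc||\Zc|}$ bounds the number of joint types on $\Xc\times\Zc$ of any given length up to $L$.

\subsection{Segments, labels and syndromes}
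\label{sub:syndrome}

We parse $\xb$ from left to right, as in variable-to-fixed enumerative coding \cite{Lawrence}. The next segment is the longest prefix $\ub$ of the remaining string that has length at most $L$ and satisfies $|\Tc(\ub)|\leq p/2$. A segment is \emph{large} if $|\Tc(\ub)|>p/(2L)$, and \emph{small} otherwise.

Appending a letter to a string $\ub$ of length less than $L$ multiplies $|\Tc(\ub)|$ by a factor between $1$ and $L$. Hence a segment that is shorter than $L$ and is not the last one is large, and there are at most $n/L+1$ small segments. Such a segment also satisfies $|\Xc|^{|\ub|+1}>p/2$. Thus every segment except the last has length at least $\ell=\lfloor\frac12\log_{|\Xc|}n\rfloor$, and the number of segments is at most
\begin{equation}
N_0=\lfloor n/\ell\rfloor+1=O(n/\log n).
\end{equation}

Each segment receives a label in $\FF_p$. We choose the labels so that their differences are spread over the whole field, even for strings that differ in very few places.

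\begin{lemma}
\label{le:label}
Let $\Tc$ be a type class of strings of length at most $L$, with $|\Tc|\leq p/2$. One can compute deterministically, in time polynomial in $n$, an injective map $\lambda:\Tc\to\FF_p$ with the following property. For every non-diagonal joint type $V$ of pairs in $\Tc\times\Tc$ and every $c\in\FF_p$, a uniformly chosen pair $(\ub,\bub)\in\Tc_V$ satisfies
\begin{equation}
\PP[\lambda(\ub)-\lambda(\bub)=c]\leq\frac{4\big(2+\log(pJ_{\Xc})\big)}{|\Tc|}.\label{eq:label}
\end{equation}
\end{lemma}

We use this labelling on each such type class. The \emph{header} $h(\xb)$ lists the compositions of all segments and the labels of the small ones. It determines the type of $\xb$, the segment boundaries and the small segments. It can be written as an integer in a range of size
\begin{equation}
M_{\rm h}=(L+1)^{|\Xc|N_0}\,p^{\lfloor n/L\rfloor+1}=e^{O(n\eps_n)}.
\end{equation}
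Let $r$ be an integer in $[r_0-2,r_0]$, where
\begin{equation}
r_0=\frac{nR-\log M_{\rm h}}{\log p}-\frac{6n}{\log^2n}-18.\label{eq:r}
\end{equation}
The last two terms leave room for the expurgation step. Note that $r\log p=nR-O(n\eps_n)$.

For $\cb\in\FF_p^N$ with $N<p$, define the Reed-Solomon syndrome
\begin{equation}
\sigma(\cb)=\Big(\sum_{j=1}^Nj^{\,i}c_j\Big)_{0\leq i<r}\in\FF_p^r.\label{eq:sigma}
\end{equation}
Any $r$ or fewer columns of this Vandermonde matrix are linearly independent. If $\ub_1,\dots,\ub_N$ are the large segments of $\xb$, the code of Theorem \ref{th:binning} is
\begin{equation}
\phi_n(\xb)=\big(h(\xb),\ \sigma(\lambda(\ub_1),\dots,\lambda(\ub_N))\big).
\end{equation}

Thommesen \cite{Thommesen} analyzed Reed-Solomon codes combined with independent random inner codes. Our analysis of $\phi_n$ is similar, but the inner map is fixed and the randomness comes from the source. A nonlinear map with flat differences followed by a maximum distance separable map is also familiar from block cipher design \cite{DR}.

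\subsection{Listing the competitors}
\label{sub:list}

Fix $2\leq d\leq n/\log^2n$ and put $\Lambda=p^{3d+7}$.

\begin{lemma}
\label{le:RS}
Let $p$ be prime, $d\geq2$, $d(\log d+7)<p$ and $N<p$. Let $\pi_1,\dots,\pi_N$ be non-negative rational-valued functions on $\FF_p$, each with sum at most $1$. Then at most $\Lambda$ vectors $\cb\in\FF_p^N$ have a given syndrome \eqref{eq:sigma} and satisfy
\begin{equation}
\prod_{j=1}^N\pi_j(c_j)\geq2^{18N}d^{-r}.\label{eq:threshold}
\end{equation}
They can be listed deterministically in time $p^{O(d)}$ times a polynomial in the input length.
\end{lemma}

The syndrome has $r\log p$ nats, and the lemma recovers vectors of self-information up to $r\log d-O(N)$. The two agree to first order when $d=p^{1-o(1)}$. For an alphabet $\Zc$, define
\begin{equation}
\Gamma_{\Zc}=d^{\,r}\big(2^{18}J_{\Zc}\big)^{-N_0}.
\end{equation}
Since $\log p=\log n+O(1)$,
\begin{equation}
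\frac1n\log\Gamma_{\Zc}=R\,\frac{\log d}{\log n}-O(\eps_n).\label{eq:Gamma}
\end{equation}
For a value $m$ of $\phi_n$, a sequence $\zb\in\Zc^n$ and $t\geq1$, let
\begin{equation}
\Lc_t(m,\zb)=\{\bxb\in\Xc^n:\phi_n(\bxb)=m,\ |\Tc(\bxb|\zb)|\leq t\,\Gamma_{\Zc}\}.
\end{equation}

\begin{lemma}
\label{le:list}
The set $\Lc_1(m,\zb)$ has at most $\Lambda$ elements and can be listed deterministically in time $n^{O(d)}$. For every $t\geq1$, we have $|\Lc_t(m,\zb)|\leq p^2\Lambda t$.
\end{lemma}

The encoder applies this lemma with $\zb=\xb$, and the decoder applies it with $\zb=\yb$.

\subsection{Expurgation by local colouring}
\label{sub:colour}

The close competitors of $\xb$ form the set
\begin{equation}
\Nc(\xb)=\Lc_1(\phi_n(\xb),\xb)\setminus\{\xb\}.
\end{equation}
We need to give $\xb$ a colour that none of them has. A greedy colouring would require their colours, then the colours of their competitors, and so on. We avoid this recursion with the one-round colouring of Linial \cite{Linial}. A related device is used for deletion codes in \cite{SGB}.

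Let $p'$ be the smallest prime above $n\Lambda$. Identify $\Xc$ with $\{0,\dots,|\Xc|-1\}$, and put $G_{\xb}(Z)=\sum_{i=1}^nx_iZ^{i-1}\in\FF_{p'}[Z]$. For each $\bxb\in\Nc(\xb)$, the polynomial $G_{\xb}-G_{\bxb}$ is nonzero and has fewer than $n$ roots. Since $p'>n\Lambda$, there is a smallest $\xi(\xb)\in\{0,\dots,p'-1\}$ at which none of these polynomials vanishes. The code of Theorem \ref{th:expurgation} is
\begin{equation}
\phi_{n,d}(\xb)=\big(\phi_n(\xb),\ \xi(\xb),\ G_{\xb}(\xi(\xb))\big).
\end{equation}
If $\bxb\in\Nc(\xb)$ and $\xi(\bxb)=\xi(\xb)$, then the last components differ by the choice of $\xi(\xb)$. Therefore
\begin{equation}
\bxb\in\Nc(\xb)\quad\Longrightarrow\quad\phi_{n,d}(\bxb)\neq\phi_{n,d}(\xb).\label{eq:separate}
\end{equation}

Given a codeword with first component $m$, and the side information $\yb$, the decoder lists $\Lc_1(m,\yb)$ and re-encodes each element. Among the elements that produce the received codeword, it outputs one with the largest metric. If there is none, it declares an error.

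\section{Conclusions}

Random binning and expurgation can both be carried out deterministically at no cost in the error exponent. Binning takes polynomial time. Expurgation becomes a local computation, in which a sequence examines only subexponentially many competitors. The same listing algorithm serves as the decoder.

Whether the exponents can be reached with polynomial-time decoding remains open, as does polynomial-time expurgation. Our method needs $d=n^{1-o(1)}$ to use the whole rate, and it is not intended to be practical. The results also do not give explicit channel codes, since those would require selecting one bin and indexing its elements.

\section{Proof of Theorem \ref{th:binning}}
\label{sec:proof1}

\subsection{Proof of Lemma \ref{le:label}}

We use the method of conditional expectations. Let $V$ range over the non-diagonal joint types of pairs in $\Tc\times\Tc$, and put $D_V=|\Tc_V|/|\Tc|\geq1$. By symmetry under permutations of the positions, each string of $\Tc$ is the first member of $D_V$ pairs in $\Tc_V$ and the second member of $D_V$ pairs.

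Label the strings one at a time. Let $K_V(c)$ count the pairs in $\Tc_V$ whose members are both labelled and have label difference $c$. Define
\begin{equation}
\Phi=\sum_V\sum_{c\in\FF_p}\Big(1+\frac1{2D_V}\Big)^{K_V(c)}.
\end{equation}
Initially $\Phi\leq pJ_{\Xc}$.

Suppose that the next string receives a label chosen uniformly among the unused ones, of which there are at least $p/2$. Let $\iota$ be the resulting increase of $K_V(c)$. Because the labels are distinct, at most one new pair with difference $c$ has the new string as first member, and at most one has it as second member. Thus $\iota\leq2$, which gives $(1+\frac1{2D_V})^{\iota}\leq1+\iota/D_V$. There are at most $2D_V$ new pairs of type $V$, and each has difference $c$ with probability at most $2/p$. Hence $\mathbb{E}[\iota]\leq4D_V/p$.

It follows that some unused label multiplies $\Phi$ by at most $1+4/p$. We find one by trying all labels. This takes polynomial time, since $\Phi$ is a rational number of polynomial bit length. After at most $p/2$ steps we have $\Phi\leq e^2pJ_{\Xc}$. Using $\log(1+\frac1{2D_V})\geq\frac1{4D_V}$, we get
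\begin{equation}
K_V(c)\leq4D_V\big(2+\log(pJ_{\Xc})\big).
\end{equation}
Dividing by $|\Tc_V|=D_V|\Tc|$ gives \eqref{eq:label}. \hfill$\square$

\subsection{Average balance}

The code $\phi_n$ takes at most $M_{\rm h}p^r\leq e^{nR}$ values and is computable in polynomial time. Each of its bins has a constant type. For a large segment, the right side of \eqref{eq:label} is at most $\kappa/p$, where
\begin{equation}
\kappa=8L\big(2+\log(pJ_{\Xc})\big)=O(\log^3n).
\end{equation}

Fix a joint type $V$ of length $n$. Group the pairs $(\xb,\bxb)\in\Tc_V$ with $\xb\neq\bxb$ and $\phi_n(\xb)=\phi_n(\bxb)$ according to their common header and the joint types $V_1,\dots,V_N$ of their large segments. There are at most $M_{\rm h}J_{\Xc}^{N_0}$ groups.

Consider a non-empty group. Let $\mathcal{G}$ be the set of pairs obtained by keeping the small segments fixed and letting the $j$th pair of large segments $(\ub_j,\bub_j)$ range over $\Tc_{V_j}$, for every $j$. Then $\mathcal{G}\subseteq\Tc_V$. Every member of the group lies in $\mathcal{G}$ and satisfies
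\begin{equation}
\sigma(\delta_1,\dots,\delta_N)=0,\qquad\delta_j=\lambda(\ub_j)-\lambda(\bub_j).\label{eq:collision}
\end{equation}
Under the uniform distribution on $\mathcal{G}$, the $\delta_j$ are independent.

Let $\Jc$ be the set of indices $j$ for which $V_j$ is not diagonal. It is non-empty, and by injectivity $\delta_j\neq0$ exactly when $j\in\Jc$. If $|\Jc|\leq r$, the independence of the columns rules out \eqref{eq:collision}. Otherwise, choose $r$ indices in $\Jc$ and condition on the $\delta_j$ at all other indices. Equation \eqref{eq:collision} then prescribes the $r$ remaining differences, so it has probability at most $(\kappa/p)^r$. Summing over the groups,
\begin{equation}
\sum_{\xb}\nu(\xb,V)\leq M_{\rm h}J_{\Xc}^{N_0}\Big(\frac\kappa p\Big)^r|\Tc_V|\leq e^{-n(R-O(\eps_n))}|\Tc_V|.
\end{equation}
The last step holds because $r$ and $N_0$ are $O(n/\log n)$, while $\log\kappa$ and $\log J_{\Xc}$ are $O(\log\log n)$. \hfill$\square$

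\section{Proof of Theorem \ref{th:expurgation}}
\label{sec:proof2}

\subsection{Proof of Lemma \ref{le:RS}}

The substitution \eqref{eq:subst} and the weighting of monomials come from \cite{BCPZZ}. Encoding soft information by multiplicities goes back to Koetter and Vardy \cite{KV}, and the root-finding step is Kopparty's \cite{Kopparty}. What we add is a logarithmic choice of the multiplicities, together with a count that is accurate when $d$ grows with $p$.

If $r\geq N$, the syndrome determines $\cb$ by linear algebra. Assume therefore that $k=N-r\geq1$. The vectors with the given syndrome are $(c_j^0+v_jf(j))_{j\leq N}$, where $\cb^0$ is one such vector, $v_j=\prod_{i\leq N,\,i\neq j}(j-i)^{-1}$, and $f\in\FF_p[Z]$ has degree less than $k$. After replacing $\pi_j(c)$ by $\pi_j(c_j^0+v_jc)$, we must list the polynomials $f$ for which $\cb=(f(j))_j$ satisfies \eqref{eq:threshold}.

Let $f^{[i]}$ denote the Hasse derivatives, defined by $f(Z+T)=\sum_if^{[i]}(Z)T^i$. For $Q\in\FF_p[Z,U_0,\dots,U_d]$, write $Q[f]=Q(Z,f^{[0]},\dots,f^{[d]})$. Set
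\begin{equation}
\theta=\frac d{d+1},\qquad B_0=\lfloor d(\log d+7)\rfloor<p,\qquad\Delta=4Nd.
\end{equation}
Let $m_j(c)$ be the largest integer $m\geq0$ with $\theta^{-m}\leq1+d\pi_j(c)$. Since $\log(1/\theta)\leq1/d$,
\begin{equation}
m_j(c)\geq d\log(1+d\pi_j(c))-1,\qquad
\sum_{j,c}\big(\theta^{-m_j(c)}-1\big)\leq Nd.\label{eq:m}
\end{equation}

\emph{Step 1: interpolation.} We seek $Q\neq0$, of degree less than $\Delta$ in $Z$ and of total degree at most $B_0$ in $U_0,\dots,U_d$, such that for all $j$ and $c$,
\begin{equation}
Q\Big(j+T,\ c-\sum_{i=1}^{d+1}(-T)^iU_i,\ U_1,\dots,U_d\Big)\equiv0\pmod{T^{m_j(c)}}.\label{eq:subst}
\end{equation}
The congruence is in $\FF_p[T,U_1,\dots,U_{d+1}]$. These are homogeneous linear conditions on the coefficients of $Q$.

Give $U_i$ the weight $i$. Let $S(B,W)$ be the number of monomials in $U_0,\dots,U_d$ of degree at most $B$ and weight at most $W$. Let $S'(B,W)$ be the same count for $U_1,\dots,U_{d+1}$. If $Q$ uses only the monomials counted by $S(B,W)$, it has $\Delta S(B,W)$ coefficients.

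In the expression substituted for $U_0$, each $U_i$ is multiplied by $T^i$. The coefficient of $T^\tau$ in \eqref{eq:subst} therefore has degree at most $B$ and weight at most $W+\tau$. So the number of conditions is at most
\begin{equation}
F(B,W)=\sum_{j,c}\ \sum_{0\leq\tau<m_j(c)}S'(B,W+\tau).
\end{equation}
We show by averaging that $\Delta S(B,W)>F(B,W)$ for some $B\leq B_0$ and some $W$.

Summing geometric series gives
\begin{equation}
\Omega\triangleq\sum_{B,W\geq0}\theta^{B+W}S(B,W)=\frac1{(1-\theta)^2}\prod_{i=0}^d\frac1{1-\theta^{i+1}}.\label{eq:Omega}
\end{equation}
For $S'$ the same formula holds with the product taken over $1\leq i\leq d+1$. As $\theta^{d+2}<1/2$,
\begin{equation}
\sum_{B,W\geq0}\theta^{B+W}S'(B,W+\tau)\leq\theta^{-\tau}\,\Omega\,\frac{1-\theta}{1-\theta^{d+2}}\leq\frac{2\Omega}{d}\,\theta^{-\tau}.
\end{equation}
Since $\sum_{\tau<m}\theta^{-\tau}=d(\theta^{-m}-1)$, \eqref{eq:m} yields
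\begin{equation}
\sum_{B,W\geq0}\theta^{B+W}F(B,W)\leq2Nd\,\Omega.\label{eq:Fsum}
\end{equation}

By \eqref{eq:Omega}, $\theta^{B+W}S(B,W)/\Omega$ is a probability distribution. Under it, $B$ is a sum of independent geometric variables on $\{0,1,\dots\}$. They are the exponents of $U_0,\dots,U_d$, with ratios $\theta,\theta^2,\dots,\theta^{d+1}$, and the difference between $B$ and the degree of the monomial, with ratio $\theta$.

A variable with ratio $\theta^i$ has mean $\mu_i=1/(\theta^{-i}-1)\leq d/i$ and variance $\mu_i+\mu_i^2$. For $d\geq2$ this gives
\begin{equation}
\mathbb{E}[B]\leq d(\log d+3),\qquad
\operatorname{Var}[B]\leq d(\log d+3)+d^2\Big(1+\sum_{i\geq1}i^{-2}\Big)\leq5d^2.
\end{equation}
By Chebyshev's inequality, $\PP[B>B_0]\leq5/16<1/2$. Hence
\begin{equation}
\sum_{B\leq B_0,\,W\geq0}\theta^{B+W}\Delta S(B,W)>\frac{\Delta\Omega}2=2Nd\,\Omega.
\end{equation}
Comparison with \eqref{eq:Fsum} gives a pair $(B,W)$ with $B\leq B_0$ and more unknowns than conditions. A nonzero $Q$ therefore exists.

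The algorithm does not need this pair. It solves \eqref{eq:subst} over all polynomials within the degree bounds $\Delta$ and $B_0$, which is a linear system of size $p^{O(d)}$.

\emph{Step 2: the required polynomials satisfy $Q[f]=0$.} Let $f(j)=c$. Expanding $f((j+T)-T)$ gives
\begin{equation}
f(j+T)=c-\sum_{i=1}^d(-T)^if^{[i]}(j+T)-(-T)^{d+1}A(T)
\end{equation}
for some polynomial $A$. Substitute $U_i=f^{[i]}(j+T)$ for $1\leq i\leq d$, and $U_{d+1}=A(T)$, in \eqref{eq:subst}. This shows that $Q[f]$ vanishes at $j$ to order at least $m_j(f(j))$.

If $f$ satisfies \eqref{eq:threshold}, then \eqref{eq:m} and $18\log2>12$ give
\begin{align}
\sum_jm_j(f(j))&\geq d\sum_j\log\big(d\pi_j(f(j))\big)-N\\
&\geq dk\log d+11Nd\ \geq\ \Delta+B_0k.
\end{align}
The degree of $Q[f]$ is less than $\Delta+B_0k$, so $Q[f]=0$.

\emph{Step 3: solving $Q[f]=0$.} Put $Q_0=Q$. As long as $Q_l$ involves some $U_i$, let $o_l$ be the largest such index and set $Q_{l+1}=\partial Q_l/\partial U_{o_l}$. This derivative is nonzero because $B_0<p$. After at most $B_0$ steps we reach a nonzero polynomial in $Z$ alone.

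For every solution $f$ there is thus an $l$ with $Q_l[f]=0$ and $Q_{l+1}[f]\neq0$. The degree of $Q_{l+1}[f]$ is less than $\Delta+B_0k<5p^2\leq p^3$. Hence $Q_{l+1}[f](\zeta)\neq0$ for some $\zeta\in\FF_{p^3}$.

Write $o=o_l$ and $b_t=f^{[t]}(\zeta)$, so that $f^{[i]}(\zeta+T)=\sum_t\binom{t+i}{i}b_{t+i}T^t$. For $t\geq1$, the coefficient of $T^t$ in $Q_l[f](\zeta+T)$ equals
\begin{equation}
\binom{t+o}{o}\,Q_{l+1}[f](\zeta)\,b_{t+o}+\big(\text{a polynomial in }b_0,\dots,b_{t+o-1}\big).
\end{equation}
This coefficient is zero. The factor $Q_{l+1}[f](\zeta)$ is nonzero and is determined by $l,\zeta,b_0,\dots,b_o$. The binomial coefficient is nonzero modulo $p$ when $t+o<k$, since $k<p$. Thus $(l,\zeta,b_0,\dots,b_o)$ determines $b_{o+1},\dots,b_{k-1}$ one after another, and so determines $f$.

There are at most $B_0p^{3(d+2)}\leq\Lambda$ such tuples. We run the recursion on each of them and keep the outputs that lie in $\FF_p[Z]$ and satisfy \eqref{eq:threshold}. This takes $p^{O(d)}$ operations. \hfill$\square$

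\subsection{Proof of Lemma \ref{le:list}}

The header contained in $m$ fixes the small segments, and it fixes the positions and type classes of the $N\leq N_0$ large ones. Let $\zb_j$ be the part of $\zb$ aligned with the $j$th large segment. For $\bub$ in the type class of that segment, set
\begin{equation}
\pi_j(\lambda(\bub))=\frac1{J_{\Zc}\,|\Tc(\bub|\zb_j)|},
\end{equation}
and let $\pi_j$ vanish on unused labels. Each joint type contributes $1/J_{\Zc}$, so $\pi_j$ has sum at most $1$.

A sequence $\bxb$ with $\phi_n(\bxb)=m$ is determined by the vector $\cb$ of labels of its large segments $\bub_j$. Replacing each $\bub_j$ by any element of $\Tc(\bub_j|\zb_j)$ preserves the joint type of $(\bxb,\zb)$. Hence $\prod_j|\Tc(\bub_j|\zb_j)|\leq|\Tc(\bxb|\zb)|$, and every $\bxb\in\Lc_t(m,\zb)$ satisfies
\begin{equation}
\prod_j\pi_j(c_j)\geq\frac{J_{\Zc}^{-N_0}}{t\,\Gamma_{\Zc}}\geq\frac{2^{18N}d^{-r}}t.\label{eq:t}
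\end{equation}

For large $n$ we have $d(\log d+7)<n<p$, so Lemma \ref{le:RS} applies. When $t=1$ it lists at most $\Lambda$ label vectors. We convert them to sequences and discard those that are not in $\Lc_1(m,\zb)$.

For general $t\geq1$ we count the vectors that have the given syndrome and satisfy \eqref{eq:t}. At most $t$ of them have $\prod_j\pi_j(c_j)>1/t$. For any other one, let $i\geq1$ be the least index with $\prod_{j\leq i}\pi_j(c_j)\leq1/t$. The prefix $(c_1,\dots,c_{i-1})$ has weight at least $1/t$. There are therefore at most $tp$ choices of $(c_1,\dots,c_i)$ for each $i$.

By \eqref{eq:t}, $\prod_{j>i}\pi_j(c_j)\geq2^{18N}d^{-r}$. Apply Lemma \ref{le:RS} with $\pi_1,\dots,\pi_i$ replaced by point masses at $c_1,\dots,c_i$. It shows that each prefix has at most $\Lambda$ completions. The total is at most $t+Ntp\Lambda\leq p^2\Lambda t$. \hfill$\square$

\subsection{Completion of the proof}

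\emph{Rate and time.} We have $p'\leq2n\Lambda\leq p^{3d+9}$. By \eqref{eq:r}, the code $\phi_{n,d}$ takes at most $M_{\rm h}p^{r+6d+18}\leq e^{nR}$ values. Finding $p'$, listing $\Nc(\xb)$ and searching for $\xi(\xb)$ each take time $n^{O(d)}$. The decoder produces one list and runs the encoder at most $\Lambda$ times, so it also takes time $n^{O(d)}$.

\emph{Balance.} Fix $\xb$ and $V$. Every $\bxb\in\Tc_V(\xb)$ has $\Tc(\bxb|\xb)=\Tc_V(\xb)$. If $|\Tc_V(\xb)|\leq\Gamma_{\Xc}$, a sequence counted by $\nu(\xb,V)$ would belong to $\Nc(\xb)$. By \eqref{eq:separate} there is none. Otherwise we apply Lemma \ref{le:list} with $t=|\Tc_V(\xb)|/\Gamma_{\Xc}$. In both cases
\begin{equation}
\nu(\xb,V)\leq\frac{p^2\Lambda}{\Gamma_{\Xc}}\,|\Tc_V(\xb)|.
\end{equation}
Since $\log(p^2\Lambda)=O(n/\log n)$, \eqref{eq:Gamma} gives \eqref{eq:Rprime}.

\emph{Error exponent.} By enlarging the constant in \eqref{eq:Rprime}, we may assume that $e^{nR'}\leq\Gamma_{\Yc}$. If $\hat H(\xb|\yb)\leq R'$, the source sequence is then in the decoder's list. In that case the decoder can fail only if another sequence in the bin has at least the same metric. Consequently
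\begin{equation}
p_e\leq\PP[\hat H(\Xb|\Yb)>R']+p_e^{\rm mm},\label{eq:split}
\end{equation}
where $p_e^{\rm mm}$ is the error probability of maximum metric decoding over the whole bin. Proposition \ref{pr:bounds} now gives
\begin{align}
p_e&\leq2C_ne^{-n(\rho R'-E_{\rm s}(\rho,s,a))},&&0\leq\rho\leq1,\label{eq:f1}\\
p_e&\leq2C_ne^{-n(\rho R'-E_{\rm x}(\rho,s,a))},&&\rho\geq1.
\end{align}
The code and the decoder do not depend on $(\rho,s,a)$, and $R'\to\gamma R$. Letting $n\to\infty$ and then optimizing the parameters gives $E_q(\gamma R)$. \hfill$\square$

For the third statement of Corollary \ref{cor:time}, use the code $\phi_n$ and maximize the metric over $\Lc_1(m,\yb)$. The bound \eqref{eq:split} still holds. By Theorem \ref{th:binning}, $\phi_n$ is $R'$-balanced on average when the constant in \eqref{eq:Rprime} is large enough. Hence \eqref{eq:f1} holds and $E_{q,\rm r}(\gamma R)$ is achieved. The choices of $d$ are the same as before.

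\section{Proof of Proposition \ref{pr:bounds}}
\label{sec:proof3}

Extend $g$ to sequences as a product over the positions. If $\xb$ and $\bxb$ have the same type and $q(\bxb,\yb)\geq q(\xb,\yb)>0$, then $g(\xb,\bxb,\yb)\geq1$.

\emph{Part 1.} Call a triple $(\xb,\bxb,\yb)$ colliding if $\bxb\neq\xb$ and $\phi(\bxb)=\phi(\xb)$. Fix a joint type $\tilde V$ of triples. Let $\mathcal{A}$ be the set of pairs $(\xb,\yb)$ with the corresponding marginal type $P_{\tilde X\tilde Y}$, and let $K$ be the number of sequences $\bxb$ that complete one such pair to a triple of type $\tilde V$.

All pairs $(\xb,\bxb)$ of the corresponding marginal type have equally many completions $\yb$. By \eqref{eq:avg}, at most $e^{-nR'}|\mathcal{A}|K$ triples of type $\tilde V$ are colliding. The fraction of $\mathcal{A}$ that occurs in such a triple is therefore at most
\begin{equation}
\min\{1,e^{-nR'}K\}\leq\big(e^{-nR'}K\big)^\rho,\qquad0\leq\rho\leq1.\label{eq:frac}
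\end{equation}
All pairs in $\mathcal{A}$ have the same probability, which we may assume to be positive.

If $\tilde V$ can cause a maximum metric error, then $K\leq\sum_{\bxb}g(\xb,\bxb,\yb)$ for every pair in $\mathcal{A}$. Its contribution to $p_e$ is thus at most
\begin{equation}
e^{-n\rho R'}\sum_{\xb,\yb}P_{XY}^n(\xb,\yb)\Big(\sum_{\bxb}g(\xb,\bxb,\yb)\Big)^\rho=e^{-n(\rho R'-E_{\rm s}(\rho,s,a))}.
\end{equation}
There are at most $C_n$ types, which proves \eqref{eq:b1}.

If $\tilde V$ can cause a minimum entropy error, then $K\leq e^{n\hat H(\bxb|\yb)}\leq e^{nH(\tilde X|\tilde Y)}$. The probability of $\mathcal{A}$ is at most $e^{-nD(P_{\tilde X\tilde Y}\|P_{XY})}$. The left side of \eqref{eq:frac} and \eqref{eq:Er} then bound the contribution by $e^{-nE_{\rm r}(R')}$.

\emph{Part 2.} The quantity $\sum_{\yb}P_{XY}^n(\xb,\yb)g(\xb,\bxb,\yb)$ depends only on the joint type $V$ of $(\xb,\bxb)$, and we denote it by $w_V$. The union bound gives $p_e\leq\sum_{\xb}\sum_V\nu(\xb,V)w_V$. Because $\nu$ is a non-negative integer, $\nu\leq\nu^\rho$ for $\rho\geq1$. Using \eqref{eq:bal},
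\begin{align}
p_e&\leq\sum_{\xb}\Big(\sum_V\nu(\xb,V)\,w_V^{1/\rho}\Big)^\rho\\
&\leq e^{-n\rho R'}\sum_{\xb}\Big(\sum_V|\Tc_V(\xb)|\,w_V^{1/\rho}\Big)^\rho
=e^{-n(\rho R'-E_{\rm x}(\rho,s,a))}.
\end{align}

\emph{Part 3.} Summing over types and using \eqref{eq:Esp}, we have for every $\rho\geq0$
\begin{equation}
\PP[\hat H(\Xb|\Yb)>R']\leq C_ne^{-n(\rho R'-E_0(\rho))}.
\end{equation}
It remains to compare $E_0$ with $E_{\rm s}$ and $E_{\rm x}$. Put $\eta(x,y)=e^{a(x)}q(x,y)^s$. As in \cite[Cor.~1]{DJG}, H\"older's inequality gives, for each $y$ and every $\rho\geq0$,
\begin{equation}
\Big(\sum_xP_{XY}(x,y)^{\frac1{1+\rho}}\Big)^{1+\rho}\leq\Big(\sum_xP_{XY}(x,y)\eta(x,y)^{-\rho}\Big)\Big(\sum_{\bar x}\eta(\bar x,y)\Big)^\rho.
\end{equation}
Summing over $y$ shows that $E_0(\rho)\leq E_{\rm s}(\rho,s,a)$. For $\rho\geq1$, Minkowski's inequality gives, for each $x$,
\begin{equation}
\sum_yP_{XY}(x,y)\Big(\sum_{\bar x}g(x,\bar x,y)^{\frac1\rho}\Big)^\rho\leq\Big(\sum_{\bar x}\Big(\sum_yP_{XY}(x,y)g(x,\bar x,y)\Big)^{\frac1\rho}\Big)^\rho.
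\end{equation}
Hence $E_0(\rho)\leq E_{\rm s}(\rho,s/\rho,a/\rho)\leq E_{\rm x}(\rho,s,a)$. \hfill$\square$

\end{document}
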